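\documentclass[reqno,a4paper,11pt]{amsproc}
\usepackage{amsmath,amsfonts,amssymb,mathrsfs,dsfont}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\T{\mathbb{T}}
\newcommand\1{\mathds{1}}
\newcommand\eps{\varepsilon}
\newcommand\X{\mathscr{X}}
\newcommand\F{\mathcal{F}}
\newcommand\I{\mathcal{I}}
\newcommand\e{\operatorname{\mathbb{E}}}
\renewcommand\P{\mathbb{P}}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newcommand\ft[1]{\widehat{#1}}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title{Separating a thin measure from noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

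\begin{abstract}
The Fourier coefficients of an unknown measure on the circle are
observed, each with an independent standard Gaussian error. Can the
measure be identified, or at least told apart from zero? Lev, Peled
and Peres proved that measures of Hausdorff dimension at most $\alpha$
can be identified with probability one when $\alpha<1/2$, and cannot
even be detected when $\alpha>1/2$.

We give a short, self-contained proof of their theorem. Recovery
comes from a Gaussian tail bound on single arcs, and non-detection
from the moment generating function of one binomial variable. The
argument also shows that detection is impossible at $\alpha=1/2$, a
case which they left open.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{} Let $\mu$ be a finite complex Borel measure on
$\T=\R/\Z$, and regard its Fourier transform
\[
  \ft\mu(n)=\int_\T e^{-2\pi i nt}\,d\mu(t),\qquad n\in\Z,
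\]
as a signal. An observer sees only $\ft\mu+\xi$, where the noise
$\xi=\{\xi_n\}$ has independent standard complex Gaussian entries. How
thin must $\mu$ be for the observer to get rid of the noise? Lev,
Peled and Peres \cite{LPP} made the question precise by means of the
following two notions.

\begin{definition}
A set $\X\subset\C^\Z$ \emph{admits recovery} if some Borel map
$T:\C^\Z\to\C^\Z$ satisfies $\P(T(x+\xi)=x)=1$ for all $x\in\X$.
\end{definition}

\begin{definition}
A set $\X\subset\C^\Z$ \emph{admits detection} if some Borel map
$T:\C^\Z\to\{0,1\}$ satisfies $\P(T(\xi)=0)=1$, and
$\P(T(x+\xi)=1)=1$ for all $x\in\X$.
\end{definition}

A Borel set $S$ \emph{carries} $\mu$ if $|\mu|(\T\setminus S)=0$, and
$\dim(\mu)$ is the least Hausdorff dimension of such a set. Put
$\F_\alpha:=\{\ft\mu:\dim(\mu)\le\alpha\}$.

\begin{theorem}\label{thm:main}
Let $0\le\alpha\le1$.
\begin{enumerate}
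\item For $\alpha<1/2$, the space $\F_\alpha$ admits recovery.
\item For $\alpha\ge1/2$, the space $\F_\alpha\setminus\{0\}$ does not
admit detection.
\end{enumerate}
\end{theorem}

For $\alpha\ne1/2$ this is \cite[Theorem 1.1]{LPP}, and our purpose is
to give it a simpler proof. The case $\alpha=1/2$ answers a question
from \cite[Section 10]{LPP}.

\subsection{} It takes no extra work to measure thinness on a finer
scale. A \emph{gauge} is a continuous, strictly increasing function
$h$ on $[0,1]$ with $h(0)=0$. A subset of $\T$ is \emph{$h$-null} if
it has countable covers by arcs $J_i$ with $\sum h(|J_i|)$ arbitrarily
small. Since $h$ is continuous, it does not matter whether the arcs
are open or closed. Let $\F(h)$ be the set of all $\ft\mu$ with $\mu$
carried by an $h$-null Borel set.

\begin{theorem}\label{thm:gauge}
Let $h$ be a gauge.
\begin{enumerate}
\item If $h(t)=\sqrt{t\log(e/t)}$, then $\F(h)$ admits recovery.
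\item If $h(t)/\sqrt t\to0$ as $t\to0$, then $\F(h)\setminus\{0\}$
does not admit detection.
\end{enumerate}
\end{theorem}

This contains Theorem~\ref{thm:main}. Indeed, the gauge in (i) is
$O(t^\gamma)$ for every $\gamma<1/2$, so $\F_\alpha\subset\F(h)$ when
$\alpha<1/2$. In (ii) take $h(t)=\sqrt t/\log(e/t)$. Then
$t^\gamma=O(h(t))$ for every $\gamma>1/2$, so
$\F(h)\subset\F_\alpha$ when $\alpha\ge1/2$.

\subsection{} Each half of Theorem~\ref{thm:gauge} rests on one lemma.
For recovery (Section~\ref{sec:recovery}), the noise on a dyadic arc
$I$ is $O(h(|I|))$. By the triangle inequality it is therefore
negligible on any economical cover of an $h$-null set.

For non-detection (Section~\ref{sec:nondetection}), we fix a proposed
test and build a measure on which it fails. Start from Lebesgue
measure, which the test mistakes for zero. Cut the current support
into $mq$ equal cells, and move the mass of each cell onto one of its
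$q$ equal parts. If $m$ is large, the parts can be chosen so that the
probability of an alarm hardly increases, \emph{however large $q$ is}.
We are left with about $q$ arcs of length about $q^{-2}$, which
accounts for the exponent $1/2$. Repeating this step produces the
measure.

\section{Definitions and related works}

\subsection{} The variables $\Re\xi_n$ and $\Im\xi_n$, $n\in\Z$, are
independent with law $N(0,1)$. The space $\C^\Z$ has the product
topology, and $|E|$ is the Lebesgue measure of $E\subset\T$. For
$y\in\C^\Z$ and a real function $u\in L^2(\T)$, set
\[
  y(u):=\lim_{N\to\infty}\Re\sum_{|n|\le N}y_n\overline{\ft u(n)},
\]
with $y(u):=0$ when there is no finite limit. This is a Borel function
of $y$. For $y=\xi$ the terms are independent centered Gaussians whose
variances add up to $\|u\|_2^2$. Hence the limit exists almost surely
and $\xi(u)\sim N(0,\|u\|_2^2)$. Since $\xi(u+v)=\xi(u)+\xi(v)$ almost
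surely, the variables
$\Lambda_u:=\exp\big(\xi(u)-\frac12\|u\|_2^2\big)$ satisfy
\begin{equation}\label{eq:moments}
  \e\Lambda_u=1,\qquad \e[\Lambda_u\Lambda_v]=\exp\int_\T uv .
\end{equation}

Besides basic measure theory and probability, we use two textbook
facts. The first is the Dirichlet--Jordan theorem \cite[Chapters II
and III]{Z}. For an arc $I$ with $0<|I|<1$, the symmetric partial sums
of the Fourier series of $\1_I$ are uniformly bounded, and converge
everywhere to the function $\chi_I$ which is $1$ inside $I$, $1/2$ at
its endpoints and $0$ elsewhere. Integrating against a complex measure
$\mu$ gives
\begin{equation}\label{eq:DJ}
  \lim_{N\to\infty}\sum_{|n|\le N}\ft\mu(n)\overline{\ft{\1_I}(n)}
  =\int_\T\chi_I\,d\mu .
\end{equation}
The second is the Cameron--Martin formula for the density of a shifted
Gaussian sequence \cite[Section 2.4]{Bo}. For real $u\in L^2(\T)$ and
bounded Borel $G:\C^\Z\to\R$,
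\begin{equation}\label{eq:CM}
  \e G(\ft u+\xi)=\e[G(\xi)\Lambda_u].
\end{equation}

\subsection{} The only earlier proof of Theorem~\ref{thm:main} (for
$\alpha\neq1/2$) that we know of is the one in \cite[Sections 3 and
4]{LPP}. We keep its idea of recovering the positive mass of a measure
by maximizing over thin unions of dyadic arcs. There the noise is
controlled by counting all such unions of a given rank, applying a
union bound, and summing over the ranks. We replace this by a bound on
single arcs, which is a weak dyadic form of L\'evy's modulus of
continuity for Brownian motion.

The main difference is in the non-detection part. The proof in
\cite{LPP} first derives a general criterion from the martingale of
likelihood ratios. It then transfers the problem from Fourier to Walsh
coefficients, identifies the intersection of two random Cantor sets
with a Galton--Watson process, and appeals to a theorem of Harris
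\cite{H} on exponential moments of the limit of the normalized
process. None of these steps is needed here. Because the test is fixed
in advance, the generations of the Cantor set can be chosen one at a
time, and no estimate involves more than one of them.

The estimate for one generation is an instance of the second moment
method for sparse Gaussian means, where the threshold at square-root
sparsity is well known; see Ingster \cite{I}, Baraud \cite{Ba}, and
Donoho and Jin \cite{DJ}. Its formulation through the overlap of two
random supports appears in \cite{ACHZ} and \cite[Section 3]{ABDL}, and
also underlies the criterion in \cite{LPP}. Iterating a single random
approximation step is a familiar way of constructing thin sets in
harmonic analysis, used extensively by K\"orner; see \cite{K} for
related constructions on $h$-null sets.

\section{Recovery. Proof of part (i) of Theorem~\ref{thm:gauge}}
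\label{sec:recovery}

\subsection{Recovering the positive mass}
Here $h(t)=\sqrt{t\log(e/t)}$, so that $h(t)\ge\sqrt t$, and
$h(2t)\le2h(t)$ for $t\le 1/2$. The \emph{dyadic arcs} are the arcs
$[j2^{-r},(j+1)2^{-r}]$ with $r\ge1$ and $0\le j<2^r$. Let $\Omega_k$
be the countable collection of all finite, possibly empty, families
$\I$ of dyadic arcs which have disjoint interiors and satisfy
$\sum_{I\in\I}h(|I|)\le1/k$. Define
\[
  R(y):=\lim_{k\to\infty}\ \sup_{\I\in\Omega_k}\ \sum_{I\in\I}y(\1_I).
\]
The suprema are non-increasing in $k$, so $R$ is a well-defined Borel
map from $\C^\Z$ to $[0,\infty]$.

\begin{lemma}\label{lem:mass}
Almost surely, $R(\ft\mu+\xi)=(\Re\mu)^+(\T)$ for every complex
measure $\mu$ carried by an $h$-null Borel set.
\end{lemma}

\begin{proof}
Since $\xi(\1_I)\sim N(0,|I|)$, we have
\[
  \P\big(|\xi(\1_I)|>2h(|I|)\big)\le2\exp\big(-2\log(e/|I|)\big)\le|I|^2 .
\]
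The sum of $|I|^2$ over all dyadic arcs is $1$. By the Borel--Cantelli
lemma, almost surely there is a finite $C=C(\xi)$ such that, for all
dyadic $I$, the series for $\xi(\1_I)$ converges and
$|\xi(\1_I)|\le Ch(|I|)$. Fix such a $\xi$.

Let $\mu$ be carried by an $h$-null Borel set $S$. Write
$\lambda:=\Re\mu$ and $\varphi_\I:=\sum_{I\in\I}\chi_I$. For
$\I\in\Omega_k$ the noise contributes at most $C/k$, in absolute
value, to the sum defining $R$. Thus by \eqref{eq:DJ},
\[
  R(\ft\mu+\xi)=\lim_{k\to\infty}\ \sup_{\I\in\Omega_k}
  \int_\T\varphi_\I\,d\lambda .
\]
As $0\le\varphi_\I\le1$, this is at most $\lambda^+(\T)$.

For the reverse inequality, let $K\subset S$ be compact. Cover $K$ by
finitely many open arcs $J$ with $\sum h(|J|)\le1/(4k)$, and cover
each $J$ by two dyadic arcs of length less than $2|J|$. Among these
dyadic arcs keep only the maximal ones which meet $K$. They form a
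family $\I_k\in\Omega_k$ whose union contains $K$ in its interior, so
$\varphi_{\I_k}=1$ on $K$. Each of them meets $K$ and has length at
most $k^{-2}$, so $\varphi_{\I_k}\to\1_K$ pointwise. Bounded
convergence gives $R(\ft\mu+\xi)\ge\lambda(K)$. By the Hahn
decomposition and inner regularity, the supremum of $\lambda(K)$ over
compact $K\subset S$ is $\lambda^+(\T)$.
\end{proof}

\subsection{The recovery map}
Every complex measure $\nu$ satisfies
\[
  \nu(\T)=\sum_{c\in\{\pm1,\pm i\}}\bar c\,\big(\Re(c\nu)\big)^+(\T).
\]
Accordingly, define a Borel map $T:\C^\Z\to\C^\Z$ by
\[
  T(y)_n:=\sum_{c\in\{\pm1,\pm i\}}\bar c\,
  R\big(\{c\,y_{n+j}\}_{j\in\Z}\big),
\]
with $T(y)_n:=0$ if one of the four values of $R$ is infinite. Let
$y=\ft\mu+\xi$, where $\mu$ is carried by an $h$-null Borel set, and
put $d\nu=e^{-2\pi int}\,d\mu$. The same set carries $\nu$. The
sequence $\{c\,y_{n+j}\}_j$ is the sum of $c\,\ft\nu$ and
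$\{c\,\xi_{n+j}\}_j$, and the latter has the law of $\xi$. So
Lemma~\ref{lem:mass} gives $T(y)_n=\nu(\T)=\ft\mu(n)$ almost surely,
for each $n$. \qed

\section{Non-detection. Proof of part (ii) of Theorem~\ref{thm:gauge}}
\label{sec:nondetection}

\subsection{Thinning the support}
Now let $h$ be a gauge with $h(t)/\sqrt t\to0$. Call $E\subset\T$
\emph{elementary} if it is a non-empty finite union of closed arcs of
the same positive length with disjoint interiors. The whole circle is
an example. Let $f_E:=\1_E/|E|$ be the uniform probability density on
$E$. Given a Borel set $U\subset\C^\Z$, write
\[
  p(E):=\P\big(\ft{f_E}+\xi\in U\big).
\]

\begin{lemma}\label{lem:thin}
Let $U$ be Borel, $E$ elementary and $\eps>0$. There is an elementary
set $F\subset E$, made of $N$ arcs of length $\ell$, such that
\[
  Nh(\ell)<\eps\qquad\text{and}\qquad p(F)<p(E)+\eps .
\]
\end{lemma}

\begin{proof}
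Let $m$ be a multiple of the number of arcs of $E$, and put
$s:=1/(m|E|)$. Both $s$ and $ms^2$ tend to zero as $m\to\infty$, so we
may fix $m$ with
\[
  s\le1\qquad\text{and}\qquad\exp(ms^2)<1+\eps^2 .
\]
For an integer $q\ge2$, cut $E$ into $N:=mq$ equal arcs, called cells,
and cut each cell into $q$ arcs of length $\ell:=|E|/(mq^2)$. Then
\[
  Nh(\ell)=\sqrt{m|E|}\;\frac{h(\ell)}{\sqrt\ell},
\]
and we fix $q$ so large that this is less than $\eps$.

Form $F$ by choosing one of the $q$ arcs in each cell, uniformly and
independently. Let $F'$ be an independent copy of $F$. The number $Z$
of cells in which the two choices agree is binomial with parameters
$mq$ and $1/q$. Put $u_F:=f_F-f_E$. Since $F,F'\subset E$ and
$|F|=|F'|=|E|/q$,
\[
  \int_\T u_Fu_{F'}=\frac{Z\ell}{|F|^2}-\frac1{|E|}=s(Z-m).
\]
Let $\Lambda$ be the average of $\Lambda_{u_F}$ over the finitely many
possible $F$. By \eqref{eq:moments}, $\e\Lambda=1$ and
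\[
  \e\Lambda^2=\e e^{s(Z-m)}
  =e^{-sm}\Big(1+\frac{e^s-1}{q}\Big)^{mq}
  \le e^{m(e^s-1-s)}\le e^{ms^2}<1+\eps^2 .
\]
Apply \eqref{eq:CM} with $u=u_F$ and $G(y)=\1_U(\ft{f_E}+y)$. It shows
that the average of $p(F)-p(E)$ over $F$ is
\[
  \e[G(\xi)(\Lambda-1)]\le\e|\Lambda-1|
  \le\big(\e\Lambda^2-1\big)^{1/2}<\eps .
\]
Hence $p(F)<p(E)+\eps$ for at least one $F$.
\end{proof}

\subsection{A measure on which the test fails}
Suppose that $T$ is a detection map for $\F(h)\setminus\{0\}$. Since
$T(\xi)=0$ almost surely, \eqref{eq:CM} shows that
$T(\ft{f_\T}+\xi)=0$ almost surely as well. Borel probability measures
on the metrizable space $\C^\Z$ are outer regular, so there is an
\emph{open} set $U\supset\{T=1\}$ for which $p(\T)<1/2$.

Starting from $E_0=\T$, obtain $E_k$ by applying Lemma~\ref{lem:thin}
to $E_{k-1}$ with $\eps=\min\{1/k,\ 1/2-p(E_{k-1})\}$. Then
$p(E_k)<1/2$ for all $k$, the compact sets $E_k$ decrease, and
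$K:=\bigcap E_k$ is $h$-null.

Along a subsequence, the measures $f_{E_k}(t)\,dt$ converge weakly to
a probability measure $\mu$. It is carried by every $E_k$ and hence by
$K$, so $\ft\mu\in\F(h)\setminus\{0\}$. Along the same subsequence,
$\ft{f_{E_k}}+\xi\to\ft\mu+\xi$ in $\C^\Z$. Since $U$ is open, Fatou's
lemma yields
\[
  \P\big(T(\ft\mu+\xi)=1\big)\le\P(\ft\mu+\xi\in U)
  \le\sup_k p(E_k)\le\tfrac12 .
\]
This contradicts the choice of $T$. \qed

\section{Remarks and open questions}

{\bf Uniform recovery.} The exceptional set of noises in
Section~\ref{sec:recovery} does not depend on $\mu$. Thus the recovery
is uniform in the sense of \cite[Section 9]{LPP}, as is the one given
there. Moreover, a single map serves for all $\alpha<1/2$.

{\bf Dependence on the test.} The measure in
Section~\ref{sec:nondetection} depends on $T$, which is all that
non-detection requires. The longer argument of \cite{LPP} has the
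additional feature of exhibiting, for each $\alpha>1/2$, one explicit
random measure which works against every test.

{\bf The critical gauge.} Theorem~\ref{thm:gauge} partly answers the
question in \cite[Section 10]{LPP} about describing the transition by
a gauge. It leaves undecided the gauges between $\sqrt t$ and
$\sqrt{t\log(e/t)}$. For which of these does $\F(h)$ admit recovery,
and does detection stop at the same place?

\end{document}
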